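\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\\}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medskip}

\title{Discrete velocity Boltzmann equations in three and more dimensions:
non-existence of stationary solutions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

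\begin{document}
\maketitle

\noindent{\bf Abstract}\\
In the plane, the stationary inflow problem for a normal discrete velocity model without colinear interacting velocities is solvable for large data. We show that this fails in every higher dimension. For each $d\geq 3$ there is such a model for which every bounded, smooth, strictly convex domain carries bounded ingoing data admitting no mild solution with integrable collision term. The model satisfies an a priori $L^\infty$ bound, and the obstruction is oscillation. Three resonant waves sustain each other, while a feedback through the gas prevents them from settling at any finite frequency.
\footnotetext[1]{2020 Mathematics Subject Classification; 82C40, 35Q20, 35A01.}
\footnotetext[2]{Key words; stationary Boltzmann equation, discrete velocities, normal model, non-existence, resonance.}

\section{Introduction.}
When the particles of a rarefied gas are restricted to finitely many velocities $v_1,\dots,v_p\in\R^d$, the Boltzmann equation becomes a semilinear system of transport equations. A basic question is whether every prescribed inflow into a vessel is compatible with a steady state. Let $\Omega\subset\R^d$ be bounded, open and convex, with inward normal $n$, and set $\partial\Omega_i^+=\{z\in\partial\Omega;\ v_i\cdot n(z)>0\}$. The stationary problem reads
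\begin{align}
&v_i\cdot\nabla f_i=Q_i(f,f):=\sum_{j,l,m=1}^p\Gamma_{ij}^{lm}(f_lf_m-f_if_j)\quad\text{in }\Omega,\label{eq}\\
&f_i=f_{bi}\quad\text{on }\partial\Omega_i^+,\qquad 1\leq i\leq p.\label{bc}
\end{align}
Here $\Gamma_{ij}^{lm}=\Gamma_{ji}^{lm}=\Gamma_{lm}^{ij}\geq0$, and $\Gamma_{ij}^{lm}>0$ is only allowed when
\begin{align*}
v_i+v_j=v_l+v_m,\qquad |v_i|^2+|v_j|^2=|v_l|^2+|v_m|^2 .
\end{align*}
So a collision is a rectangle with diagonals $[v_i,v_j]$ and $[v_l,v_m]$. The end points of a diagonal are said to be interacting. The model is normal if the functions $a+b\cdot v+c|v|^2$ are the only $\Psi$ with $\Psi(v_i)+\Psi(v_j)=\Psi(v_l)+\Psi(v_m)$ for all its collisions. We impose the condition of \cite{AN},
\begin{align}\label{gen}
\text{the model is normal, and interacting velocities are never colinear.}
\end{align}
A mild solution is a non-negative $f\in (L^1(\Omega))^p$ such that, on almost every chord of $\Omega$ parallel to $v_i$, the function $f_i$ is absolutely continuous, starts from $f_{bi}$ and satisfies \eqref{eq}. We say that its collision term is integrable if
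\begin{align}\label{int}
Q_i(f,f)\in L^1(\Omega),\qquad 1\leq i\leq p .
\end{align}
The gain and loss parts need not be separately integrable over $\Omega$. We also refer to the truncated equations
\begin{align}\label{trunc}
v_i\cdot\nabla F^k_i=Q_i\Big(\frac{F^k}{1+F^k/k},\frac{F^k}{1+F^k/k}\Big),\qquad k\geq1 .
\end{align}
For $d=2$ and $\Omega$ smooth and strictly convex, Arkeryd and Nouri \cite{AN} proved under \eqref{gen} that a mild solution exists whenever the inflows of mass and entropy are finite. It is a weak limit of solutions to \eqref{trunc}. It satisfies \eqref{int}, since their proof bounds the integrated collision frequencies uniformly, and the densities by multiples of their outgoing values. Our result is that nothing of the kind holds in higher dimensions.

\begin{theorem}\label{main}
Let $d\geq3$. There is a discrete velocity model in $\R^d$, with distinct rational velocities and satisfying \eqref{gen}, which has the following property. For every bounded strictly convex open set $\Omega$ with $C^1$ boundary, there is a bounded ingoing value $f_b\geq0$ such that
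\begin{itemize}
\item[(i)] the problem \eqref{eq}-\eqref{bc} has no mild solution with integrable collision term;
\item[(ii)] any mild solutions of \eqref{trunc} with ingoing value $f_b$ are bounded in $L^\infty$ uniformly in $k$, and no weak limit of such solutions is a mild solution of \eqref{eq}-\eqref{bc}.
\end{itemize}
\end{theorem}

In particular there is no solution in $L^2$. The model is built for the purpose and has a very large number of velocities, each of its collisions takes place in a plane through the origin, and $f_b$ is discontinuous. The theorem does not address mild solutions which neither satisfy \eqref{int} nor arise as in (ii).

For stationary discrete models in one space variable we refer to \cite{PI} and \cite{NS}. In the plane, \cite{AN} was preceded by results for the Broadwell model in \cite{CIS}, \cite{AN2}, and for velocities contained in a half-plane in \cite{AN1}. With continuous velocities and a kernel truncated for small speeds, large solutions exist in higher dimensions as well \cite{AN3}, thanks to velocity averaging. It is pointed out in \cite{AN2} that the discrete substitute for averaging is confined to two dimensions. Theorem \ref{main} shows that the restriction belongs to the problem and not only to the method. We know of no earlier non-existence result for \eqref{eq}-\eqref{bc}.

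The propagation and resonant interaction of oscillations present in the data are classical subjects, see \cite{MPT}, \cite{JMR}, \cite{MS}. In the present paper the data are fixed, and the gas itself forces the oscillations. Several tools are borrowed. Lemma \ref{stab} is a simple case of the frequency concentration analysis of trilinear resonances in \cite{MS}. The algebra of Section \ref{S3} is a variant of the Wiener algebra of \cite{JMR}. The approximation of polynomials by differences of an activation function is standard for neural networks \cite{P}. The transversality estimates of Lemmas \ref{bound} and \ref{extra} go back to the one-dimensional theory of \cite{T}, and the grid in Lemma \ref{normal} is of the type used in \cite{BC}. The idea of letting quadratic interactions carry out a prescribed computation was used in \cite{Tao} for an averaged Navier-Stokes equation.

Section \ref{S2} constructs an integral equation whose approximate solutions are all waves of high frequency. In Section \ref{S3} its small perturbations are shown to have no solution, once three parameters are adjusted. Section \ref{S4} approximates the equation by a network of absorptions. Section \ref{S5} turns the network into a discrete velocity model and bounds all its solutions. The passage from that model to the integral equation is made in Section \ref{S6}. In Section \ref{S7} the model is completed to a normal one and Theorem \ref{main} is proven.

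\section{An integral equation with its solution at infinite frequency.}\label{S2}
Write $z=(x,h)\in\R^2\times\R$, and
\begin{align*}
&e_0=(0,0,1),\quad e_1=(0,1,0),\quad e_2=(1,0,0),\quad e_3=(\tfrac35,-\tfrac45,0),\\
&y_1=4x_1,\quad y_2=3x_2,\quad y_3=-y_1-y_2,\qquad s_k=e_k\cdot z,\quad k=1,2,3 .
\end{align*}
The planes $y_k=\text{constant}$ are called $k$-planes. They are parallel to $e_k$ and $e_0$, and have coordinates $(s_k,h)$. The hexagon $H=\{x;\ |y_k|\leq1,\ k=1,2,3\}$ lies in $\{|x|<\frac12\}$. Let $EF$ be the mean of $F$ over $H$, and $E_kF(y)$ its mean over the segment $H\cap\{y_k=y\}$, whose length is proportional to $2-|y|$. Positive constants are denoted by $c$ and $C$.

A signal is a triple $u=(u_1,u_2,u_3)$ of complex functions on $[-1,1]$, with $u_k$ regarded as a function of $y_k$. Signals are multiplied componentwise. Let $\HH$ be the real Hilbert space of signals with norm $\|u\|^2=\sum_kE|u_k|^2$, and $\|u\|_\infty$ the largest supremum norm of the six real components of $u$. The set $W$ of resonant waves consists of the signals $w=w(\varphi,\xi)$,
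\begin{align*}
w_k(y)=e^{\ii(\varphi_k+\xi y)},\qquad \varphi=(\varphi_1,\varphi_2)\in(\R/2\pi\Z)^2,\quad\varphi_3=-\varphi_1-\varphi_2,\quad\xi\in\R .
\end{align*}
They satisfy $w_1w_2w_3=1$ on $H$. With cyclic permutation of the indices, set
\begin{align*}
&\CC_1(u)=E_1(\bar u_2\bar u_3),\qquad \Pi_k(u)=\tfrac12\CC_k(u)\big(3-|\CC_k(u)|^2\big),\\
&D(u)=\|u-\CC(u)\|^2+\sum_kE\big(|\CC_k(u)|^2-1\big)^2 .
\end{align*}
The maps $\CC$ and $\Pi$ are continuous real polynomials from $\HH$ to $L^\infty$, with values in the continuous functions. Their derivatives are Hilbert-Schmidt operators on $\HH$. On $W$ it holds that $\CC(w)=\Pi(w)=w$ and $D(w)=0$.

For real triples $b$, let $(Sb)_1=E_1(b_2+b_3)$ and cyclically, and $L=I+S$. The operator $S$ is compact and self-adjoint. It maps $L^2$ into $L^\infty$, and $L^\infty$ into the Lipschitz functions. Moreover $(Lb,b)=E(b_1+b_2+b_3)^2$. Differentiating the relation $b_1+b_2+b_3=0$ along two of the $e_k$ shows that the kernel $\TT$ of $L$ consists of the triples
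\begin{align*}
\ell(\tau)=(\tau_1+\tau_3y,\ \tau_2+\tau_3y,\ -\tau_1-\tau_2+\tau_3y),\qquad\tau\in\R^3 .
\end{align*}
So $L$ is positive and invertible on $\TT^\perp$. The tangent space to $W$ at $w$ is $\ii w\TT$.

\begin{lemma}\label{stab}
If $D(u^n)\to0$, then $\dist(u^n,W)\to0$.
\end{lemma}
\pf{Lemma \ref{stab}}
After a change tending to zero in $\HH$, we may assume that $|u^n_k|=1$. Then $E(u^n_1u^n_2u^n_3)=E(u_1^n\overline{\CC_1(u^n)})\to1$, so that $u^n_1u^n_2u^n_3\to1$ in $L^2(H)$. With the functions extended by zero, this mean is a constant multiple of $\int\hat u^n_1\hat u^n_2\hat u^n_3$. By Plancherel's theorem, $|\hat u_1^n(\xi_n)|\geq c$ for some $\xi_n$. Multiplying the three components by $e^{-\ii\xi_ny}$ changes neither their product nor the distance to $W$. We may thus take $\xi_n=0$.

Any subsequence has a further subsequence converging weakly to some $u$, with $|u_k|\leq1$ and $u_1\neq0$. Two of the $y_k$ are independent variables, so products of two components converge weakly. Hence $\bar u_1=u_2u_3$ on $H$, and cyclically. The three moduli therefore coincide on $H$. They are then constant, and equal to one. So the convergence is strong, and $u=\CC(u)$ is continuous. Writing $u_k=e^{\ii b_k}$ with continuous $b_k$ of sum zero, we get $b\in\TT$ and $u\in W$.\cqfd

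The waves tend weakly to zero when $|\xi|\to\infty$. So a signal $u$ with $\dist(u,W)<1$ has a nearest point $w(\varphi,\xi)$ in $W$, and
\begin{align}\label{near}
u=w(1+v),\qquad v=a+\ii b,\qquad b\in\TT^\perp,\qquad\|v\|=\dist(u,W).
\end{align}
Set
\begin{align*}
\Delta(u)=\inf_{\varphi,\xi}\Big(\|u-w(\varphi,\xi)\|+\frac1{1+|\xi|}\Big).
\end{align*}
The scalar product of waves with frequencies $\xi$ and $\xi'$ is $O(|\xi-\xi'|^{-1})$. Hence, for $\Delta(u)$ small, the nearest point satisfies
\begin{align}\label{Delta}
\Delta(u)\leq\|v\|+|\xi|^{-1}\leq C\Delta(u).
\end{align}

\begin{lemma}\label{local}
Let $\tau^0=(1,0,0)$. There is $\eta>0$ such that for $\dist(u,W)\leq\eta$,
\begin{align}
&\|u-\Pi(u)(1+\ii\ell(\tau))\|\geq c\big(\dist(u,W)+|\tau|\big),\qquad\tau\in\R^3,\label{loc1}\\
&\|u-t\,\Pi(u)(1+\ii\ell(\tau^0))\|\geq c,\qquad0\leq t\leq1.\label{loc2}
\end{align}
\end{lemma}
\pf{Lemma \ref{local}}
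With the notation \eqref{near}, $\CC(u)=w(1+Sa-\ii Sb+O(\|v\|^2))$. Hence
\begin{align}\label{exp}
\Pi(u)=w\big(1-\ii Sb+O(\|v\|^2)\big)
\end{align}
in $L^\infty$, uniformly in $w$. Up to $O(\|v\|^2+\|v\||\tau|)$, the left-hand side of \eqref{loc1} equals $\|a+\ii(Lb-\ell(\tau))\|$. Since $Lb\perp\TT$, this gives \eqref{loc1}. The left-hand side of \eqref{loc2} is $\|1-t-\ii t\ell(\tau^0)\|+O(\eta)$.\cqfd

\begin{lemma}\label{V}
There is a continuous polynomial $V:\HH\to\R^3$ such that $c\leq|\xi||V(w)|\leq C$ for large $|\xi|$. The zeros of $(\varphi,\xi)\mapsto-V(w(\varphi,\xi))$ are non-degenerate, and the signs of their Jacobians add up to $-1$.
\end{lemma}
\pf{Lemma \ref{V}}
With Euler's function $\Gamma$, set
\begin{align*}
&m_1=\frac1{\ii\Gamma(1+\ii)}\int_0^1y^{\ii}(1-y)u_1dy,\quad m_2=\frac1\ii\int_0^1(1-y)u_2dy,\quad m_3=\frac2\ii\int_0^1(1-y)u_2^2dy,\\
&V^0=\big(\operatorname{Im}m_1,\ \operatorname{Im}m_2,\ \operatorname{Re}(m_1+2m_2+4m_3)\big).
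\end{align*}
The integral $\int_0^1(1-y)e^{\ii\xi y}dy=\ii\xi^{-1}+(1-e^{\ii\xi})\xi^{-2}$ never vanishes. Deforming $[0,1]$ into two vertical half-lines gives
\begin{align*}
\int_0^1y^\ii(1-y)e^{\ii\xi y}dy=\Gamma(1+\ii)(-\ii\xi)^{-1-\ii}+O(\xi^{-2}).
\end{align*}
Let $\psi=\varphi_1-\ln|\xi|$ and $\lambda_\pm=e^{\mp\pi/2}$. It follows that, when $\xi\to\pm\infty$,
\begin{align*}
\xi V^0(w)=\big(\lambda_\pm\sin\psi,\ \sin\varphi_2,\ \lambda_\pm\cos\psi+2\cos\varphi_2+4\cos2\varphi_2\big)+O(|\xi|^{-1}).
\end{align*}
The first two components of the main term vanish at four points, where the third one equals $6+\lambda_\pm$, $6-\lambda_\pm$, $2+\lambda_\pm$ and $2-\lambda_\pm$. Since $\lambda_+<2<\lambda_-<6$, the main term has no zero. It misses the negative third axis for $\xi>0$. For $\xi<0$ it meets that half-axis once, transversally. So the degree of $\varphi\mapsto V^0/|V^0|$ is $0$ for large positive $\xi$, and $\pm1$ for large negative $\xi$.

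Let $c^0$ be a regular value of $V^0(w)/|m_2(w)|^2$, and $V=\pm(V^0-|m_2|^2c^0)$. The correction is $O(\xi^{-2})$ on $W$, and makes the zeros non-degenerate. The sum of their signs is the difference of the two degrees. It changes sign with $V$, so one choice of sign gives $-1$.\cqfd

Define
\begin{align*}
T_0(u,\sigma)=\Pi(u)\big(1+\ii\ell(V(u)+\sigma)\big),\qquad\sigma\in\R^3 .
\end{align*}
A cut-off of $T_0(\cdot,0)$ away from $W$ has the fixed point $0$, of index $1$, and fixed points on $W$ of total index $-1$. The next proposition cancels them against each other.

\begin{proposition}\label{T}
There are a constant $C_0$ and a continuous polynomial $M$ from $\HH$ to a finite-dimensional space, with $M(w)=O((1+|\xi|)^{-1})$, such that the following holds. For every $R\geq1$ there is a continuous polynomial $T_3:\HH\to L^\infty$ such that $T(u,\sigma)=T_0(u,\sigma)+|M(u)|^4T_3(u)$ satisfies
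\begin{align}\label{coerc}
\|T(u,0)\|_\infty\leq C_0,\qquad\|u-T(u,0)\|\geq c\Delta(u),\qquad\text{for }\|u\|_\infty\leq2R .
\end{align}
\end{proposition}
\pf{Proposition \ref{T}}
{\it The cut-off.} By Lemma \ref{stab} there is $d_0\in\,]0,1[$ such that $D(u)\leq3d_0$ implies $\dist(u,W)\leq\eta$. For $j=1,2$ let $\chi_j:\R\to[0,1]$ be smooth, equal to $1$ on $]-\infty,jd_0]$ and to $0$ on $[(j+1)d_0,\infty[$. With $\chi_j$ evaluated at $D(u)$, set
\begin{align*}
T_1(u)=\chi_2\,\Pi(u)\big(1+\ii\ell(\chi_1V(u)+(1-\chi_1)\tau^0)\big).
\end{align*}
This map is smooth, has compact derivative, and has bounded range in $L^\infty$. It vanishes near $0$, since $D(0)=3$. Let $Z$ be the finite set consisting of $0$ and the zeros of $V$ on $W$.

Assume that $u^n-T_1(u^n)\to0$. By \eqref{loc2}, $D(u^n)\notin[2d_0,3d_0]$ for large $n$. The terms with $D(u^n)>3d_0$ tend to $0$. For the others, \eqref{loc1} gives $\dist(u^n,W)\to0$, hence $\chi_1=1$ eventually, and then $V(u^n)\to0$. Thus
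\begin{align}\label{seq}
u^n-T_1(u^n)\to0\quad\text{implies}\quad\min\big(\dist(u^n,Z),\Delta(u^n)\big)\to0 .
\end{align}
In particular $Z$ is the set of fixed points of $T_1$. By \eqref{exp}, the derivative of $I-T_1$ at $w\in Z\cap W$ is
\begin{align*}
wv\mapsto w\big(a+\ii Lb-\ii\ell(V'(w)[wv])\big),\qquad v=a+\ii b .
\end{align*}
It is triangular with respect to $a$ and the components of $b$ in $\TT^\perp$ and $\TT$. Its diagonal blocks are $I$, $L$ and the Jacobian matrix of $-V(w(\varphi,\xi))$. So all points of $Z$ are non-degenerate, and their Leray-Schauder indices add up to $1-1=0$.

{\it The cancellation.} Let $\Sigma$ be the convex hull of $Z$. It is compact, so $\|u-T_1(u)\|\geq c_1\dist(u,Z)$ in a neighbourhood of $\Sigma$, for some $c_1>0$. Let $r>0$ be small. Take a finite-dimensional space $Y\supset Z$ of smooth signals, with orthogonal projection $P$. The sets $T_1(\Sigma)$ and $T_1'(\Sigma)$ are compact, and the latter consists of compact operators. By Taylor's formula at the points of $\Sigma$, the space $Y$ can be taken so large that
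\begin{align}\label{proj}
\|T_1(u)-PT_1(Pu)\|\leq Cr^2,\qquad\|T_1'(u)-PT_1'(u)P\|\leq Cr,\qquad\dist(u,\Sigma)\leq3r,
\end{align}
with $C$ independent of $r$. Let $O=\{u\in Y;\ \dist(u,\Sigma)<r\}$. The map $(I-P)T_1$ vanishes on $Z$ and has derivative $O(r)$ on the convex set $\bar O$. So $F=I-PT_1$ satisfies $\|F(u)\|\geq\frac{c_1}2\dist(u,Z)$ on $\bar O$. Its zeros are the points of $Z$, with unchanged indices, and its degree on $O$ is zero.

By Hopf's theorem, a map of degree zero from a sphere to itself is homotopic to a constant \cite{M}. Hence there is a continuous $\tilde F:\bar O\to Y$ with $\tilde F=F$ on $\partial O$ and $\|\tilde F\|\geq c_1r/2$. Let $g=F-\tilde F$ on $O$, and $g=0$ on $Y\setminus O$. Take a continuous $\chi$, equal to $1$ on $]-\infty,r^2]$ and to $0$ on $[4r^2,\infty[$, and set
\begin{align*}
T_2(u)=T_1(u)+\chi(\|u-Pu\|^2)g(Pu).
\end{align*}
Then $T_2=T_1$ outside the neighbourhood $O'=\{Pu\in O,\ \|u-Pu\|<2r\}$ of $Z$. Let $u\in O'$. If $\|u-Pu\|\leq r$, then $P(u-T_2(u))=\tilde F(Pu)+O(r^2)$ by \eqref{proj}. Otherwise $(I-P)(u-T_2(u))$ has norm at least $r-Cr^2$. For $r$ small and now fixed, $\|u-T_2(u)\|$ is therefore bounded from below on $O'$. By \eqref{seq}, it is bounded from below wherever $\Delta$ is.

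Set $M(u)=(D(u),V(u),Pu,\|u\|^2-3)$. Then $M(w)=O((1+|\xi|)^{-1})$, so $|M|\leq C\Delta$ on bounded sets. When $M(u)$ is small, $T_2(u)=T_0(u,0)$. For small $\Delta(u)$ we have $|V(u)|\geq c|\xi|^{-1}-C\|v\|$, and \eqref{loc1} and \eqref{Delta} give
\begin{align*}
\|u-T_2(u)\|\geq c\Delta(u).
\end{align*}
This inequality thus holds on every bounded set.

{\it The polynomial.} The difference $T_2(u)-T_0(u,0)$ is a finite sum $\sum_jg_j(M(u))Z_j(u)$. The $g_j$ are continuous real functions vanishing near $0$. Each $Z_j(u)$ is $\Pi(u)$, or $\ii\Pi(u)\ell(\tau)$ with a fixed $\tau$, or a fixed element of $Y$. Approximate $g_j(M)/|M|^4$ by polynomials $p_j(M)$, uniformly on a ball containing $M(\{\|u\|_\infty\leq2R\})$, and set $T_3=\sum_jp_j(M)Z_j$. For $\|u\|_\infty\leq2R$, the norm $\|T(u,0)-T_2(u)\|_\infty$ is then at most an arbitrarily small multiple of $\Delta(u)$. This proves \eqref{coerc} with $C_0=1+\sup\|T_2\|_\infty$.\cqfd

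\section{Perturbations of the integral equation.}\label{S3}
The kinetic equations will reproduce $T$ only approximately. We need to know that their deviation from $T$ has a limit at infinite frequency, which is reached at the rate $|\xi|^{-1}$. Let
\begin{align*}
B_k=\{|y_k|\leq1,\ |s_k|\leq70,\ |h|\leq300\},\qquad B=B_1\cup B_2\cup B_3 .
\end{align*}
Notice that $B\cap\{|y_k|\leq1\}=B_k$. The planes $y_k=0,\pm1$ and $s_k=\pm70$ cut $B$ into convex cells. Let Lip be the algebra of functions on $B$ which are Lipschitz on each cell, normed by the supremum plus the largest Lipschitz constant.

Given $\xi_0\geq1$, let $\A$ be the set of families $F(\cdot\,;\varphi,\xi)\in L^\infty(B)$, $|\xi|\geq\xi_0$, which can be written
\begin{align}\label{rep}
F=\sum_{m\in\Z,\ n\in\Z^2}|y_1|^{\ii m}e^{\ii n_1(\varphi_1+\xi y_1)+\ii n_2(\varphi_2+\xi y_2)}F_{mn}(z)+F^\sharp(z;\varphi,\xi),
\end{align}
with $\sum(1+|m|)\|F_{mn}\|_{\rm Lip}+\sup_{\varphi,\xi}|\xi|\|F^\sharp\|_\infty<\infty$. With the infimum of this quantity as norm, $\A$ is a Banach algebra, and its norm dominates the supremum norm. A function of $y_k\in[-1,1]$ is regarded as a function on $B_k$, a number as a constant function on $B$, and all functions are extended by zero.

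For a direction $\mathbf d=e_0$, or $\mathbf d=\pm e_k+\theta e_0$ with $\frac12\leq|\theta|\leq2$, set
\begin{align*}
I_{\mathbf d}F(z)=\int_0^\infty F(z-t\mathbf d)dt,\qquad J_kF(y)=\iint_{y_k=y}F\,ds_kdh .
\end{align*}
The result is restricted to $B$ for $I_0:=I_{e_0}$, and to $B_k$ in the other cases.

\begin{lemma}\label{alg}
The following holds with constants independent of $\xi_0$ and $\theta$.\\
(i) The operators $I_{\mathbf d}$ and $J_k$ are bounded on $\A$. For $\mathbf d\neq e_0$ so is $F\mapsto1_{B_k}(z)(I_{\mathbf d}F)(z+(\theta's_k+t)e_0)$, where $I_{\mathbf d}F$ is taken before restriction, uniformly in $|\theta'|\leq4$ and $t\in\R$.\\
(ii) The integral of $F\in\A$ over a convex set equals a number independent of $(\varphi,\xi)$, up to an error at most $C\|F\|_\A/|\xi|$.
\end{lemma}
\pf{Lemma \ref{alg}}
The contribution of $F^\sharp$ is a remainder of the same type. Consider one term of the sum in \eqref{rep}, with $F_{mn}$ supported in one cell. The derivative along $\mathbf d$ of the phase $\xi(n_1y_1+n_2y_2)$ is either zero or of modulus at least $|\xi|$.

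In the second case we use that $|\int_J|y|^{\ii m}e^{\ii\lambda y}dy|\leq C(1+|m|)/|\lambda|$ for every interval $J$. Indeed, outside $|y|\leq2|m/\lambda|$ the derivative $\lambda+m/y$ of the total phase is piecewise monotone and of modulus at least $|\lambda|/2$. After an integration by parts, the image of the term is bounded by $C(1+|m|)\|F_{mn}\|_{\rm Lip}/|\xi|$, and is a remainder.

In the first case the exponential can be taken out of the integral. So can $|y_1|^{\ii m}$, if $y_1$ is constant along $\mathbf d$. If it is not, take $y_1$ as variable of integration, so that $|y_1|^{\ii m}$ becomes a bounded weight independent of $z$. What is left vanishes outside the region limited by the faces of the cell parallel to $\mathbf d$. Inside that region, it is the integral of a Lipschitz function of $z$, between limits which are maxima and minima of affine functions with bounded gradients. It therefore belongs to Lip. The faces in question are vertical, so a vertical shear does not affect the argument. An additional integration in $h$ gives the statement for $J_k$.

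For (ii), the terms with $n=0$ do not depend on $(\varphi,\xi)$. For $n\neq0$, integrate first along some $e_k$ for which the phase is not constant.\cqfd

From here on, the six real components of a signal and all other real unknowns are allowed to take complex values. A point is called real when these components are real. Finite products of spaces carry the maximum norm. A map between spaces of bounded functions acts on families, by being applied for each $(\varphi,\xi)$. We call it \emph{analytic} if it is real at real points and holomorphic both for $L^\infty$ and for $\A$. It is \emph{entire} if it is moreover defined everywhere and bounded on bounded sets. Bounds and convergence for such maps always refer to both norms. Products, exponentials and the operators of Lemma \ref{alg} are entire. Hence so are $E_k$, $E$ and $T$, with bounds independent of $\xi_0$. For $\rho>0$ define
\begin{align*}
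&\UU=\{(u,\sigma);\ \|u-u'\|_\infty<\rho\text{ for some real }u'\text{ with }\|u'\|_\infty\leq2R,\ \ |\sigma|<2\rho\},\\
&\UU_\A=\{(u,\sigma);\ \|u-w\|_\A<\rho,\ \ \|\sigma+V(w)\|_\A<\rho\}.
\end{align*}
In the second set, $w$ stands for the family $w(\varphi,\xi)$.

\begin{proposition}\label{pert}
Given $R$ and $T$, there are $\rho\in\,]0,\frac12[$, $\xi_0$ and $\delta>0$ with the following properties. The map $T$ is bounded by $C_0+2$ on $\UU$ and $\UU_\A$. If $G$ is analytic and bounded by $\delta$ on $\UU$ and $\UU_\A$, then there is $\sigma_*\in\R^3$ with $|\sigma_*|<\rho$, such that
\begin{align}\label{peq}
u=T(u,\sigma_*)+G(u,\sigma_*)
\end{align}
has no real solution with $\|u\|_\infty\leq2R$.
\end{proposition}
\pf{Proposition \ref{pert}}
The families $V(w)$ and $M(w)$ are bounded in $\A$, and a product of two components of $M(w)$ has norm $O(\xi_0^{-1})$. Since $T(w,-V(w))=w+|M(w)|^4T_3(w)$, the bound on $T$ follows from \eqref{coerc} and local Lipschitz continuity, for $\rho$ small and $\xi_0$ large. We also require $|V(w)|<\rho$ for $|\xi|\geq\xi_0$, so that the families in $\UU_\A$ take values in $\UU$.

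Consider $u=T(u,\sigma)+G(u,\sigma)$ with $\sigma$ as an additional unknown. Write
\begin{align*}
u=w(1+v),\quad v=a+\ii b,\quad b\in\TT^\perp,\qquad\sigma=\tau-V(w),\qquad\omega=(a,b,\tau).
\end{align*}
By \eqref{exp}, division by $w$ turns the equation into
\begin{align}\label{LS}
\mathcal L\omega:=a+\ii Lb-\ii\ell\big(\tau+V'(w)[wv]\big)=\mathcal R(\omega),
\end{align}
where $\mathcal R(\omega)=O(\|\omega\|^2)+\bar w(|M|^4T_3+G)$ is analytic.

The operator $\mathcal L$ has a bounded inverse in both norms. Indeed, $a$, $b$ and $\tau$ are found in this order, and only $L^{-1}$ needs attention. Extend it by zero on $\TT$. For $g\in\TT^\perp$,
\begin{align*}
L^{-1}g=g-SL^{-1}g=g-Sg+SL^{-1}Sg .
\end{align*}
The first expression shows boundedness on $L^\infty$. If $g\in\A$, then by Lemma \ref{alg} (ii), $Sg$ is the sum of a bounded function independent of $(\varphi,\xi)$ and a term $O(|\xi|^{-1})$. The operator $SL^{-1}$ maps the first to a Lipschitz function and the second to a remainder. This shows boundedness on $\A$.

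For $\|\omega\|\leq2r$ we have $M(u)=M(w)+O(r)$, so that $|M(u)|^4$ has norm $O(r^3+\xi_0^{-1})$. Take $r$ small, $\xi_0\geq r^{-2}$ and $\delta\leq r^2$. Then $\|\mathcal R(\omega)\|\leq Cr^2$ for $\|\omega\|\leq2r$. By Cauchy's estimates, $\mathcal L^{-1}\mathcal R$ is a contraction of the ball $\|\omega\|\leq r$. This holds in $\A$, and in $L^\infty$ for each $(\varphi,\xi)$. Let $\omega$ be the fixed point in $\A$. It is real, its value at $(\varphi,\xi)$ is the only solution of \eqref{LS} in the $L^\infty$ ball, and
\begin{align*}
\|\omega\|_\A\leq Cr^2,\qquad\|\omega(\varphi,\xi)\|_\infty\leq C\|\mathcal R(0)\|_\infty\leq C(\xi^{-4}+\delta).
\end{align*}
Lemma \ref{alg} (ii), applied to the component $\tau$, provides $\sigma_*$ such that
\begin{align*}
|\tau(\varphi,\xi)-\sigma_*|\leq Cr^2|\xi|^{-1},\qquad|\sigma_*|\leq C\delta .
\end{align*}
But $|V(w)|\geq c|\xi|^{-1}$. For $r$ small enough, therefore,
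\begin{align}\label{miss}
\tau(\varphi,\xi)-V(w(\varphi,\xi))\neq\sigma_*\qquad\text{for all }\varphi\text{ and all }|\xi|\geq\xi_0 .
\end{align}
Fix such $r$ and $\xi_0$. Suppose that $u$ is a real solution of \eqref{peq} with $\|u\|_\infty\leq2R$. By \eqref{coerc}, $\Delta(u)\leq C\delta$. By \eqref{Delta}, its nearest point in $W$ satisfies $\|v\|+|\xi|^{-1}\leq C\delta$. The map $T$ is Lipschitz from bounded sets of $\HH\times\R^3$ to $L^\infty$, and $T(w,0)=w+O(|\xi|^{-1})$. So \eqref{peq} gives $\|v\|_\infty\leq C\delta$. For small $\delta$ it follows that $|\xi|\geq\xi_0$, and that $(a,b,\sigma_*+V(w))$ solves \eqref{LS} in the ball of radius $r$. This contradicts \eqref{miss}.\cqfd

The function $\mathcal E(t)=\exp(1-e^t)-1$ has a local inverse at $0$, whose power series converges absolutely for $|t|\leq c_*$, for some $c_*\in\,]0,1[$. We now fix $R=(C_0+2)/c_*$, and then $T$, $\rho$, $\xi_0$ and $\delta$.

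\section{Approximation by networks.}\label{S4}
A \emph{profile} is a non-negative function of $x$ which, as a function on $B$, belongs to $\A$. Fix a Lipschitz function $\beta\geq0$ supported in $[0,1]$, with integral one.

A \emph{network} is a finite set of nodes $n$, each with an index $k(n)\in\{1,2,3\}$, a site $\iota(n)\in\{0,1,2\}$ and a profile $\kappa_n$. At site $0$, $\kappa_n$ is supported in $H$. At the sites $\iota=1,2$, it equals $\beta(s_k-30\iota)1_{|y_k|\leq1}$ times a constant called the gain, where $k=k(n)$. There are weights $\gamma_{nn'}\geq0$, and $n'$ is linked to $n$ if $\gamma_{nn'}>0$. Links are allowed only between the sites
\begin{align*}
0\to1,\qquad0\to2,\qquad2\to1,\qquad1\to0,\qquad2\to0,
\end{align*}
and in the first three cases only if $k(n')=k(n)$. The outputs $a_n$ are functions of $y_{k(n)}\in[-1,1]$, and the network equations are
\begin{align}\label{net}
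a_n(y)=\int_{y_{k(n)}=y}\kappa_n\exp\Big(-\sum_{n'}\gamma_{nn'}a_{n'}\Big)ds_{k(n)}=:\NN_n(a,\sigma)(y).
\end{align}
Nine nodes at site $2$ are distinguished. Three of them have $k=1$, no incoming links and gains $2+\sigma_j$, hence outputs $2+\sigma_j$. This is the only dependence on $\sigma$. The other six are the \emph{state nodes}. They have gain $e$, there are two for each $k$, and their outputs are written $1+u/R$ in terms of the six components of a signal $u$.

Assume that every cycle of links contains a state node. Given $(u,\sigma)$, the other outputs are then computed one after the other from \eqref{net}. The six remaining equations take the form $u=\tilde T(u,\sigma)$, where the components of $\tilde T$ are the $R(\NN_n-1)$ of the state nodes. The map $\tilde T$ is entire.

\begin{proposition}\label{network}
There is such a network with $\|\tilde T-T\|\leq\delta/2$ on $\UU$ and $\UU_\A$.
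\end{proposition}
\pf{Proposition \ref{network}}
Let $\PP_k$, $k=1,2,3$, be the smallest real vector spaces of maps from $(u,\sigma)$ to functions of $y_k$ with the following properties. The components of $u_k$ are in $\PP_k$, those of $\sigma$ are in $\PP_1$, and
\begin{align}\label{mono}
E_k(\kappa P_1\cdots P_q)\in\PP_k,\qquad q\geq0,\quad P_j\in\PP_1\cup\PP_2\cup\PP_3,
\end{align}
for every profile $\kappa$ supported in $H$. Each $\PP_k$ is an algebra containing the real Lipschitz functions. The real and imaginary parts of $y^\ii1_{y>0}$ belong to $\PP_1$.

For $k\neq k'$, the parallelogram $\{0\leq y_k\leq1,\ -1\leq y_{k'}\leq0\}$ lies in $H$, and its characteristic function is a profile. So $P\in\PP_k$ implies $1_{[-1,0]}\int_0^1P\in\PP_{k'}$, and likewise with the two half-intervals exchanged. By iteration, the constant function $\int_{-1}^1P$ belongs to all three spaces. Inspection of the definitions now shows that the components of $T$ belong to the $\PP_k$.

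Let $P^*$ be a Taylor polynomial of $\mathcal E^{-1}$, applied to each component of $T/R$. These have norm at most $c_*$ on $\UU$ and $\UU_\A$. So $R\,\mathcal E(P^*)$ is arbitrarily close to $T$ there, if the degree is large.

Allow for a moment links of arbitrary real weights, from the nine distinguished nodes or from nodes at site $0$, to nodes at site $0$, without cycles. We claim that every element of $\PP_k$ is a limit, uniformly on bounded sets, of affine combinations of outputs of index $k$ of such networks. Indeed, \eqref{mono} is the limit when $t\to0$ of
\begin{align*}
t^{-q}E_k\Big(\kappa\prod_{j=1}^q(e^{tP_j}-1)\Big),
\end{align*}
which is a linear combination of terms $E_k(\kappa\exp(t\sum_{j\in J}P_j))$. If the $P_j$ are replaced by affine combinations of outputs, each of these terms is the output of one more node. The claim follows by induction.

Apply it to each component of $P^*$. Add a node at site $0$ whose output is the exponential of the resulting affine combination. Link this node with weight $1$ to the corresponding state node, as its only incoming link. Then $\tilde T$ is arbitrarily close to $R\,\mathcal E(P^*)$.

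It remains to replace the provisional links by allowed ones. Consider a node at site $1$ or $2$, with a single incoming link of small weight $\alpha$ from an output $t+a$, where $t$ is a constant. With gain $\alpha^{-1}e^{\alpha t}$, its output is $\alpha^{-1}e^{-\alpha a}=\alpha^{-1}-a+O(\alpha)$. So it reverses the sign, up to an additive constant which can be compensated in the profile of the next node. Both signs of a weight are obtained by the chains $0\to1\to0$ and $0\to2\to1\to0$, or by $2\to0$ and $2\to1\to0$. When $\alpha\to0$, the outputs at site $0$ converge to the former ones, uniformly on bounded sets. The gains of the state nodes are unchanged.\cqfd

\section{The discrete velocity model and a priori bounds.}\label{S5}
Fix the network of Proposition \ref{network}. We associate with it a model in $\R^3$, depending on $N=2^{\nu-1}$ with $\nu\geq2$, on a large $K$ and on a small rational $\epsilon>0$. For a node $n$ write $k=k(n)$, and
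\begin{align*}
s=s_k\quad\text{if }\iota(n)=0,\qquad s=30\iota(n)-s_k\quad\text{otherwise}.
\end{align*}
Then $\kappa_n$ is supported in $\{|s|\leq1\}$. If $n$ is linked to $n'$, then $\kappa_{n'}$ is supported in $\{s\geq29\}$. On $B_k$ it holds that $-70\leq s\leq130$.

{\it The collisions.} Each node has three slow species, called starter, converter and carrier. It also has a tree of fast species, whose root is called the primary. Every collision $r$ has the form $c+j\leftrightarrow l+m$, where $c$ is slow, $j$ is fast, and the products $l,m$ are two new species in the tree of $j$. The collisions and their strengths $\mu_r$ are as follows.
\begin{center}
\begin{tabular}{llll}
$c$&$j$&$l,m$&$\mu_r$\\ \hline
starter of $n$&primary of $n$&the reader and one more species&$K$\\
carrier of $n$&reader of $n$&the two species of generation $1$&$1$\\
converter of $n$&each species of generation $g<\nu$&two species of generation $g+1$&$1$\\
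carrier of $n'$&each writer of $n$&two further species&$2\gamma_{n'n}/N$
\end{tabular}
\end{center}
In each collision one product will move upwards and the other downwards. The reader is the one moving upwards. The writers of $n$ are the $N$ species of generation $\nu$ moving downwards, and form a set $\mathcal W_n$. The last line is present when $n$ is linked to $n'$. Thus the carrier is attenuated by incoming writers. The reader samples what is left, and the cascade copies the sample $N$ times.

{\it The velocities.} The slow velocities are distinct positive integer multiples of $\epsilon e_0$. The fast velocities of $n$ have the form $v_j=\lambda_j(\nabla s+\theta_je_0)$, with $\lambda_j>0$ and slope $\frac12<|\theta_j|<2$. The primaries have slope $1$ and distinct integers $\lambda_j$.

First let $\epsilon=0$. Given $v_j$ and a collision $c+j\leftrightarrow l+m$, choose a rational $\theta\in\,]\frac12,2[$ with $-1/\theta<\theta_j<\theta$. Let $v_l-v_c$ and $v_m-v_c$ be the orthogonal projections of $v_j-v_c$ on the directions of slopes $\theta$ and $-1/\theta$. The admissible $\theta$ fill an open interval, and only finitely many of them reproduce an earlier velocity. We avoid those. Then keep the chosen $\theta$ and use the same formulas for small $\epsilon>0$.

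All collisions are rectangles, and all velocities are rational and distinct. The four velocities of a collision are parallel to a $k$-plane and pairwise non-colinear. For fixed $N$, their directions stay apart as $\epsilon\to0$.

{\it The scaling and the data.} Write $v_i=\lambda_i\mathbf d_i$, with $\mathbf d_i=e_0$ for slow species and $\mathbf d_i=\nabla s+\theta_ie_0$ for fast ones, and $I_i=I_{\mathbf d_i}$. Let $\m_i=K^2$ for starters and primaries. Let $\m_i=K$ for converters and for the products in the first line of the table, and $\m_i=1$ otherwise. Set $f_i=\m_iU_i/\lambda_i$ and $2\Gamma_{cj}^{lm}=\mu_r\lambda_c\lambda_j/(\m_c\m_j)$. Then \eqref{eq} becomes
\begin{align}\label{U}
\mathbf d_i\cdot\nabla U_i=\sum_r\pm\frac{\mu_r}{\m_i}\big(U_cU_j-\epsilon_rU_lU_m\big),\qquad\epsilon_r=\frac{\lambda_c\lambda_j\m_l\m_m}{\lambda_l\lambda_m\m_c\m_j}\leq C(N,K)\epsilon .
\end{align}
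The sum is over the collisions containing $i$, with the plus sign when $i$ is a product. For $\sigma\in[-1,1]^3$, the ingoing values are the traces of functions $U_{bi}$ which are constant along $v_i$. They vanish for $|y_k|>1$, and for $|y_k|\leq1$ they equal
\begin{align}\label{data}
\begin{array}{ll}
(\ln2)\beta(h-s-3)\ \text{ for the primary},\qquad&\beta(s+3)\ \text{ for the starter},\\
A\beta(s-2)\ \text{ for the converter},&2\kappa_n\ \text{ for the carrier}.
\end{array}
\end{align}
All other $U_{bi}$ are zero. The number $A$ is defined by $e^{-A}\sum_{q\geq\nu-1}A^q/q!=\frac12$.

In this and the next section, $\Omega\subset\R^3$ is any bounded convex open set, and a solution is a mild solution of \eqref{U}-\eqref{data} with integrable collision term.

\begin{lemma}\label{bound}
There are $\epsilon(N,K)>0$ and $C=C(N,K)$, independent of $\Omega$ and $\sigma$, such that for $\epsilon<\epsilon(N,K)$ all solutions satisfy $U_i\leq C$. The terms containing $\epsilon_r$ in the equation for $U_i$ have integral at most $C\epsilon$ in modulus on almost every chord parallel to $v_i$. The same bound on $U$ holds for the truncated equations \eqref{trunc}.
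\end{lemma}
\pf{Lemma \ref{bound}}
Let $\bar U_i$ be the supremum of $U_i$ on each line parallel to $v_i$. By \eqref{int} it is integrable over the set of these lines. Fix a node. In almost every $k$-plane, each $\bar U_i$ occurring in the collisions of its tree is then integrable over the lines of that plane. For two transversal species, with $L^1$ norms taken over these lines,
\begin{align}\label{trans}
\iint\bar U_i\bar U_j\,ds\,dh\leq C\|\bar U_i\|_{L^1}\|\bar U_j\|_{L^1}.
\end{align}
So all the products in these collisions are integrable over the plane. Set
\begin{align*}
P_r(t)=\mu_r\iint_{s<t}(U_cU_j-\epsilon_rU_lU_m),\qquad\Theta(t)=\sum_r\epsilon_r\iint_{s<t}U_lU_m,
\end{align*}
where $r$ runs over the collisions of the tree.

Integrate the equation of a fast species over $\Omega\cap\{s<t\}$ in the plane. Its outflow is non-negative. Hence the sum of the $P_r$ over the collisions in which it is the reactant $j$ is at most the $P_r$ of the collision producing it. For the primary, it is at most the inflow. Going from the ends of the tree to the root gives $P_r\geq0$, and going back gives $P_r\leq C$. So all gain terms of the fast species have integral at most $C(1+\Theta(t))$ over $\{s<t\}$. The same bound follows for the $L^1$ norms of their suprema along lines, taken over $\{s<t\}$. As in \eqref{trans},
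\begin{align*}
\Theta(t)\leq C\epsilon(1+\Theta(t))^2 .
\end{align*}
The function $\Theta$ is continuous and vanishes for large negative $t$. Hence $\Theta\leq1$ for small $\epsilon$. Consequently, for a fast species $j$ and any other species $i$ of one of its collisions,
\begin{align}\label{line}
\int\bar U_j\leq C\quad\text{on almost every line parallel to }v_i .
\end{align}

Dropping the loss terms in \eqref{U} gives, with integrals along lines parallel to $v_i$,
\begin{align*}
\bar U_i\leq U_{bi}+C\sum_{r;\ i\in\{l,m\}}\int\bar U_j\bar U_c+C\epsilon\sum_{r;\ i\in\{c,j\}}\int\bar U_m\bar U_l .
\end{align*}
Regard $\bar U_j$ in the first sum and $\bar U_m$ in the second as given kernels, acting on $\bar U_c$ and $\bar U_l$. By \eqref{line} and Fubini's theorem, they define positive operators of norm at most $C$, both in $L^\infty$ and in $L^1$ of the sets of lines meeting $\Omega$. The first sum is absent for slow species. Insert their inequalities in those of the fast species. The vector $\bar U^f$ of fast suprema then satisfies $\bar U^f\leq C+\epsilon\mathcal B\bar U^f$, where $\mathcal B$ is positive and of norm at most $C$ in both spaces. Iterate this inequality. The term $(\epsilon\mathcal B)^q\bar U^f$ tends to zero in $L^1$, and the remaining series is bounded in $L^\infty$. So $\bar U^f\leq C$, and the other assertions follow from \eqref{line}.

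For \eqref{trunc}, define $P_r$ and $\Theta$ with the truncated products. These are smaller than the original ones, and the proof is unchanged.\cqfd

\begin{lemma}\label{box}
Let $B\subset\Omega$, and $\epsilon$ be small depending on $N$ and $K$. The restriction of any solution to $B$ satisfies
\begin{align}\label{UB}
U_i=U_{bi}+I_i\Big(\sum_r\pm\frac{\mu_r}{\m_i}(U_cU_j-\epsilon_rU_lU_m)\Big),\qquad0\leq U_i\leq C_N,
\end{align}
where $C_N$ does not depend on $K$, $\epsilon$, $\sigma$ or $\Omega$.
\end{lemma}
\pf{Lemma \ref{box}}
By Lemma \ref{bound}, the fast species of a node satisfy $|(\partial_s+\theta_j\partial_h)U_j|\leq C\sum U_{j'}$, where the sum is over the fast species of the same node. By Gronwall's lemma they vanish in the $k$-planes with $|y_k|>1$.

In another $k$-plane, let $\phi(s)$ be the essential supremum in $h$ of the fast species other than the primary. For $s<-3$ the starter has no inflow, so it is at most $C\phi(s)$, with $C$ depending on $\Omega$. Hence $\phi(s)\leq C\int_{-\infty}^s\phi$ and $\phi=0$ for $s<-3$. There the primary equals $U_{bi}$. The slopes are at most $2$ in modulus, so for $s>-3$ the fast species vanish where $|h|>2s+7$. On $B_k$ we have $2s+7<300$. Thus no collision occurs vertically below $B$, and every species enters $B$ with the value $U_{bi}$. This gives the equation in \eqref{UB}.

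Take $\epsilon$ so small that the terms with $\epsilon_r$ contribute at most $1$. Then the slow species are at most $\sup U_{bi}+1$. The quotients $\mu_r/\m_i$ are bounded independently of $K$. The bound for the fast species follows by induction from the root.\cqfd

\section{The passage to the integral equation.}\label{S6}
\begin{proposition}\label{core}
There are $N$, $K$, $\epsilon$ and $\sigma_*\in[-1,1]^3$ such that Lemma \ref{bound} applies and \eqref{U}-\eqref{data} with $\sigma=\sigma_*$ has no solution in any bounded convex open set $\Omega\supset B$.
\end{proposition}
\pf{Proposition \ref{core}}
All maps below are independent of $\Omega$ and of the solution. The operators $I_i$ depend on $\epsilon$, but by Lemma \ref{alg} their bounds do not.

{\it Large $K$ and small $\epsilon$.} Fix $N$. Write $\simeq$ for an identity which holds for all solutions up to an entire function of $(U,\sigma)$, bounded on each ball by $C(K^{-1}+\max_r\epsilon_r)$. Here $C$ depends only on $N$ and the ball. By \eqref{UB}, $U_i\simeq U_{bi}$ for primaries, starters and converters. So the reader $j$ of the node $n$ satisfies
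\begin{align*}
U_j\simeq\varrho_n:=I_j\big((\ln2)\beta(h-s-3)\beta(s+3)\big).
\end{align*}
For $|s|\leq1$ and $|y_k|\leq1$, the function $\varrho_n$ is supported in $0\leq h\leq2s+7$, and $\int\varrho_ndh=\ln2$. Hence
\begin{align}\label{half}
\int\varrho_n\exp(-I_0\varrho_n)\,dh=\tfrac12 .
\end{align}
Let $\zeta(s)\in[0,1]$ be Lipschitz, equal to $0$ for $s\leq3$ and to $1$ for $s\geq4$. For each writer set $X_j=\zeta U_j$. Define
\begin{align*}
c_n(X,\sigma)=2\kappa_n\exp\Big(-I_0\varrho_n-\sum_{n'}\gamma_{nn'}\frac2N\sum_{j\in\mathcal W_{n'}}I_0X_j\Big),\qquad q_n(X,\sigma)=c_n(X,\sigma)\varrho_n .
\end{align*}
These maps are entire, with bounds independent of $N$. The values of $q_n$ are supported in $D_n=B_k\cap\{|s|\leq1,\ 0\leq h\leq2s+7\}$. The exponential form of its equation shows that the carrier of $n$ is $\simeq c_n$.

For a source $q$, let $(\Lambda_jq)$ be the solution, with zero inflow, of the linear cascade in which generation $1$ is produced at rate $q$, and each species of a generation less than $\nu$ turns into its two products at rate $A\beta(s-2)$. By \eqref{UB}, $U_j\simeq\Lambda_jq_n$ for the species of the cascade other than the writers, whereas
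\begin{align}\label{writer}
U_j\simeq\Lambda_jq_n-\frac2N\sum_{n'}\gamma_{n'n}I_j(c_{n'}X_j),\qquad j\in\mathcal W_n .
\end{align}
The remaining products are obtained by one more integration. Altogether $U\simeq\Psi_N(X,\sigma)$, with $\Psi_N$ entire and bounded on each ball independently of $K$ and $\epsilon$.

{\it The cascade.} Let $q$ be supported in $D_n$. Let $j$ be a writer and $j'$ its ancestor of generation $1$. Solve the cascade by Duhamel's formula, integrating over the $\nu-1$ values of $s$ in $[2,3]$ at which the conversions occur. This gives
\begin{align*}
\Lambda_jq(z)=\int(I_{j'}q)\big(z+((\theta_{j'}-\theta_j)s+t)e_0\big)\,d\pi_j(t),\qquad s\geq3,
\end{align*}
with $I_{j'}q$ taken before restriction. The mass of the positive measure $\pi_j$ is the probability that a Poisson variable of mean $A$ is at least $\nu-1$, which is $\frac12$. By Lemma \ref{alg}, $\zeta\Lambda_j$ is bounded on such $q$ independently of $N$, in both norms. Moreover,
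\begin{align}\label{flux}
\int\Lambda_jq\,dh=\tfrac12J_kq\quad\text{for }s\geq3,\qquad\Lambda_jq=0\quad\text{for }s\geq29,\ h>0 .
\end{align}
Indeed the support stays in $|h|\leq2s+7$. In particular $h\leq13$ at $s=3$, and from there the slope is less than $-\frac12$.

{\it Large $N$.} Choose $\eta_N\in\,]0,1[$ with $\eta_NC_N\leq1$ and $\eta_N\|\Psi_N\|\leq1/N$ on the ball of radius $N$. Then choose $K$ and $\epsilon$ so that Lemmas \ref{bound} and \ref{box} apply, and the errors in the relations $\simeq$ above are at most $1/N$ on the ball of radius $N/\eta_N$. Set $U'=\eta_NU$. For a solution, $0\leq U'\leq1$, $X\geq0$ and $0\leq q_n\leq2\kappa_n\varrho_n$. By \eqref{writer}, $X$ is then bounded independently of $N$.

Call negligible an entire function of $(X,U',\sigma)$ whose bound on each ball tends to zero when $N\to\infty$. We have shown that $U'$ and $X_j-\zeta\Lambda_jq_n$, $j\in\mathcal W_n$, are given by negligible functions. Set $a_n=J_{k(n)}q_n(X,\sigma)$. In the definition of $q_n$, replace $X_j$ by $\zeta\Lambda_jq_{n'}$. The error is negligible and supported in $D_n$. On the support of $\kappa_n\varrho_n$ we have $h\geq0$, and the coordinate $s$ of any node $n'$ linked to $n$ is at least $29$. So by \eqref{flux}, up to this error $q_n$ equals
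\begin{align*}
q_n^0(a,\sigma)=2\kappa_n\exp\Big(-\sum_{n'}\gamma_{nn'}a_{n'}\Big)\varrho_n\exp(-I_0\varrho_n).
\end{align*}
By \eqref{half}, $J_{k(n)}q_n^0=\NN_n(a,\sigma)$. With $\Phi_j=\zeta\Lambda_jq_n^0$, every solution therefore satisfies
\begin{align}\label{red}
a=\NN(a,\sigma)+G_1,\qquad X=\Phi(a,\sigma)+G_2,\qquad U'=G_3,
\end{align}
where $\mathbf G=(G_1,G_2,G_3)$ is a negligible function of $(X,U',\sigma)$. The entire map $\Phi$ has bounds independent of $N$.

{\it The elimination.} Let $(u,\sigma)$ lie in a fixed ball containing $\UU$, respectively $\UU_\A$, and let $g=(g_1,g_2,g_3)$ have norm at most $2$. Give the state nodes the outputs $1+u/R$. Compute the other $a_n$ successively from $a_n=\NN_n(a,\sigma)+g_{1,n}$, and set $X=\Phi(a,\sigma)+g_2$ and $U'=g_3$. The result is analytic and bounded independently of $N$. By Cauchy's estimates, $g\mapsto\mathbf G(X,U',\sigma)$ is a contraction of the unit ball for large $N$. Its fixed point $g(u,\sigma)$ is analytic, and tends uniformly to zero when $N\to\infty$.

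Now take a solution, and define $u$ from the $a_n$ of its state nodes. Since $X\geq0$, \eqref{half} gives $0\leq a_n\leq e$ for these nodes. Hence $\|u\|_\infty\leq2R$. For large $N$, the value of $\mathbf G$ at the solution lies in the unit ball. By \eqref{red} it is the fixed point $g(u,\sigma)$. The equations of the state nodes in \eqref{red} then read
\begin{align*}
u=T(u,\sigma)+G(u,\sigma),\qquad G=\tilde T-T+R\,(g_{1,n})_{n\text{ state node}} .
\end{align*}
Fix $N$ so large that $G$ is bounded by $\delta$ on $\UU$ and $\UU_\A$. For the $\sigma_*$ given by Proposition \ref{pert}, this equation is impossible.\cqfd

\section{Normal models and proof of the theorem.}\label{S7}
The model of Proposition \ref{core} has spurious collision invariants. We remove them by collisions which cannot become active. Regard $\R^3$ as $\R^3\times\{0\}\subset\R^d$. Let $\mathcal F$ consist of the coordinate planes of $\R^d$ and the plane spanned by $e_3$ and $e_0$. Each has a rational orthonormal basis, and their union contains all the velocities. Add three new non-zero rational velocities on each coordinate axis and on $\R e_3$. Let $\mathcal V$ be the resulting set.

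\begin{lemma}\label{normal}
Let $P\in\mathcal F$. There are a finite set $\mathcal V_P$ of rational points in an open half-plane of $P$ with the origin on its edge, arbitrarily far from the origin, and collisions within $(\mathcal V\cap P)\cup\mathcal V_P$ with the following properties. Each of their interacting pairs is non-colinear and contains a point of $\mathcal V_P$. Their invariants on $(\mathcal V\cap P)\cup\mathcal V_P$ are of the form $a+b\cdot v+c|v|^2$.
\end{lemma}
\pf{Lemma \ref{normal}}
After a rational change of scale, $\mathcal V\cap P\subset\Z^2\setminus\{0\}$. For a large integer $n$ let $\mathcal V_P=\Z^2\cap([n,5n]\times[-5n,5n])$. Take as collisions all rectangles in $\mathcal V_P$ with non-colinear interacting pairs, and let $\Psi$ be an invariant.

The mixed second difference of $\Psi$ vanishes on every unit square with no diagonal on a line through the origin. Any other unit square forms an admissible $2\times1$ rectangle together with an admissible horizontal neighbour. So the difference vanishes there too, and $\Psi(t_1,t_2)=\Psi_1(t_1)+\Psi_2(t_2)$. The squares with vertices $(t_1\pm1,t_2)$, $(t_1,t_2\pm1)$, $t_2\neq0$, show that the second differences of $\Psi_1$, and those of $\Psi_2$ away from $0$, all equal one constant. A square with vertices $(t_1\pm2,1)$, $(t_1,1\pm2)$ gives the same for $\Psi_2$ at $0$. So $\Psi$ has the required form on $\mathcal V_P$.

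For $v\in\mathcal V\cap P$, add the rectangle with vertex $v$ and sides $(2n,-2n)$ and $(n',n')$. Here $n'\in\{2n,2n+1\}$ is chosen so that $(n'+2n,n'-2n)$ is not colinear with $v$. The other three vertices are in $\mathcal V_P$, and both pairs are non-colinear. This collision extends the formula for $\Psi$ to $v$.\cqfd

Add these velocities and collisions, with coefficient $1$, for all $P\in\mathcal F$. Take the sets $\mathcal V_P$ disjoint from each other and from $\mathcal V$. An invariant of the enlarged model has the form $a+b\cdot v+c|v|^2$ in each $P$. If two planes share a coordinate axis or $\R e_3$, the two expressions agree at three points of this line. They then have the same $a$, the same $c$, and the same component of $b$ along the line. So a single expression serves for all coordinate planes, and then also for the plane of $e_3$ and $e_0$. The enlarged model thus satisfies \eqref{gen}.

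\begin{lemma}\label{extra}
Let $f$ be a mild solution with integrable collision term for the enlarged model, with zero inflow for the velocities of $\mathcal V_P$. Then all products $f_if_j$ in the collisions of Lemma \ref{normal} vanish almost everywhere. The same holds for \eqref{trunc}.
\end{lemma}
\pf{Lemma \ref{extra}}
As in Lemma \ref{bound}, in almost every plane parallel to $P$ the suprema $\bar f_i$ along lines, $v_i\in P$, are integrable over the lines of the plane. The products in question are then integrable over the plane. Let $\Theta(t)$ be the sum of their integrals over $\{t_1<t\}$, where $t_1$ is the first coordinate in $P$. It is continuous, and zero for large negative $t$. Suppose that $t_0=\sup\{t;\ \Theta(t)=0\}$ is finite.

Let $v_j\in\mathcal V_P$. This species moves towards increasing $t_1$, has no inflow, and takes part in no other collisions. So its supremum along lines, taken over $\{t_1<t\}$, has $L^1$ norm at most $C\Theta(t)$. Each of its lines crosses the strip $t_0<t_1<t$ in a segment of length $O(t-t_0)$, transversal to the interacting velocities. Every product contains such a factor $f_j$. Hence
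\begin{align*}
\Theta(t)\leq C\Theta(t)\max_{v_i\in P}\ \sup_{|J|\leq C(t-t_0)}\int_J\bar f_i,
\end{align*}
where $J$ denotes an interval of lines. The last factor tends to zero when $t$ decreases to $t_0$. So $\Theta(t)=0$ for some $t>t_0$, a contradiction. The proof only uses upper bounds on the gain terms, and applies to \eqref{trunc}.\cqfd

\pf{Theorem \ref{main}}
Take the enlarged model. The equations \eqref{eq} are invariant under $f\mapsto\lambda f(z_0+\lambda z)$, which only changes the value of $k>0$ in \eqref{trunc}. So we may assume that $\Omega\supset B\times[-1,1]^{d-3}$. Give the species of Proposition \ref{core} the ingoing values \eqref{data} with $\sigma=\sigma_*$, independently of the last $d-3$ coordinates. Give the added species the value zero. These data are bounded and non-negative.

Let $f$ be a mild solution with integrable collision term. By Lemma \ref{extra}, the added collisions do not contribute. By Fubini's theorem, the original species solve \eqref{U}-\eqref{data}, with integrable collision term, in almost every section of $\Omega$ parallel to $\R^3$. For $d=3$ the only section is $\Omega$ itself. Some of these sections contain $B$, which contradicts Proposition \ref{core}. This proves (i).

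The collision terms in \eqref{trunc} are bounded, hence integrable. By Lemma \ref{extra}, the added species vanish in any mild solution of \eqref{trunc} with these data. By Lemma \ref{bound}, the others are bounded uniformly in $k$. A weak limit of such solutions is thus bounded. If it were a mild solution, it would satisfy \eqref{int}, contrary to (i). This proves (ii).\cqfd

\end{document}
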